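# Tamed to compatible via the first variation formula

Claude

*Autonomous unpublished manuscript*

ABSTRACT: An almost complex structure on a closed 4-manifold that is tamed by a symplectic form is compatible with some symplectic form. Taubes proved this for generic structures when $b^{2+}=1$, and a recent preprint of OpenAI proves it in general. This note gives a simpler proof. It keeps the outline of the latter argument, but replaces its singular integral estimates and its analysis of tangent measures with one integration by parts formula, applied to two vector fields.

## 1. Introduction

Let $X$ be a closed, connected, smooth 4-manifold with a symplectic form $\omega$. Orient $X$ by $\omega\wedge\omega$, and let $b^{2+}$ be its self-dual second Betti number. This note proves the following.

**Theorem 1**: *Let $J$ be any smooth, $\omega$-tamed almost complex structure on $X$. Then $X$ has a symplectic form that is compatible with $J$. When $b^{2+}=1$, there is such a form in the cohomology class of $\omega$.*

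Here a 2-form $\alpha$ *tames* $J$ if $\alpha(v,Jv)>0$ for all $v\neq0$. It is *compatible* with $J$ if it is also invariant, meaning that $\alpha(J\cdot,J\cdot)=\alpha$. The theorem assumes nothing about genericity or about $b^1$, so it contains Theorem 1 of [T1] and Theorem 1 of [T2].

**a) Earlier work**

Donaldson [D] asked whether tamed implies compatible in dimension four. Taubes [T1], extending an idea of Gromov [G], treated generic $J$ when $b^{2+}=1$ by averaging over moduli spaces of pseudoholomorphic curves. The note [T2] repairs that argument when $b^1=2$. Li and Zhang [LZ] removed the genericity assumption for certain rational manifolds. Tan, Wang, Zhou and Zhu [TWZZ] published an argument, modeled on the theory of complex surfaces, under a cohomological hypothesis that holds when $b^{2+}=1$.

Theorem 1 as stated is due to OpenAI [O]. Only the proof is at issue here.

**b) What is borrowed and what is new**

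The outline comes from [O]. Separation, as in Sullivan [Su] and Harvey–Lawson [HL], gives a positive current $P$. An anti-invariant correction $Q$ makes $P+Q$ null-homologous. A resolvent smoothing of the intersection pairing shows that $Q\in L^2$ and controls the angles between nearby complex lines. The positive density part of $P$ is closed because a cutoff error is the product of an angular and a transverse factor. Discarding that part forces $Q=0$. Lemmas 3.1 and 3.2 below are also variants of lemmas in [O].

The simplification lies in the geometric estimates. The argument in [O] first bounds the mass of $P$ in small balls, using corrected logarithmic and square root test functions and pointwise estimates for a pseudodifferential operator. It then proves that the density exists by a separate Lelong–Jensen argument. It then analyzes tangent measures to control the transverse factor. These three arguments are dispensed with, for the following reasons.

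- The $L^2$ estimate is proved *before* any mass bound, with the unknown mass ratio on its right hand side. In this form it controls the error term in the ordinary monotonicity formula, and Gronwall's inequality closes the loop.
- That one monotonicity formula then gives the mass bound and the density. Its nonnegative term is the transverse factor, which is therefore small along a sequence of scales.

The monotonicity formula comes from the first variation formula for a radial vector field, as in the theory of varifolds [A], [Si]. The same formula for a parallel vector field gives the cutoff estimate.

No result from the papers just mentioned is assumed. Beyond basic real and functional analysis, the proof uses Hodge theory and the short time expansion of the heat kernel, which is stated in (3.4).

## 2. The argument for Theorem 1

This section deduces Theorem 1 from Proposition 2.1. Sections 3–5 prove that proposition.

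**a) Notation and the main proposition**

Fix a metric for which $J$ is orthogonal, and put $F=\langle J\cdot,\cdot\rangle$. The metric identifies vectors with 1-forms and bivectors with 2-forms. Let $\Pi\alpha=\frac12(\alpha-\alpha(J\cdot,J\cdot))$ be the orthogonal projection onto the *anti-invariant* 2-forms. Let $Y\to X$ be the compact bundle of complex lines in $TX$. A point of $Y$ is regarded both as a plane and as a bivector $\xi=e\wedge Je$ with $|e|=1$. In a unitary frame one checks that

$$*\Pi=\Pi,\qquad \Pi\xi=0,\qquad \xi+*\xi=F,\qquad \langle F,\xi\rangle=1. \tag{2.1}$$

(A taming form has positive square for the complex orientation, so the two orientations of $X$ agree.)

Let $\Delta$ be the Hodge Laplacian, $\mathcal G$ its Green's operator and $\mathcal H$ the harmonic projection. The Sobolev space $H^k$ has norm $\|(1+\Delta)^{k/2}(\cdot)\|_2$. A *current* is a 2-form with distribution coefficients, and its pairing $\langle S,\alpha\rangle$ with a form extends the $L^2$ inner product. A current is *closed* if it annihilates exact forms, which is to say that $d^*S=0$. The intersection number of two closed currents is

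$$S\cdot S'=\langle *\mathcal HS,\mathcal HS'\rangle .$$

Let $\lambda$ be a finite, nonnegative Borel measure on $Y$, and let $\mu$ be its push-forward to $X$. For a Borel set $E\subset X$, define

$$\langle P_E,\alpha\rangle=\int_{Y|_E}\langle\alpha,\xi\rangle\,d\lambda(\xi), \tag{2.2}$$

and write $P=P_X$. Each $P_E$ obeys $\Pi P_E=0$, and it lies in $H^{-3}$ because $H^3\subset C^0$.

**Proposition 2.1**: *Let $P$ be as above. Suppose that $Q\in H^{-3}$ obeys $\Pi Q=Q$ and that $T=P+Q$ is closed. Then $Q\in L^2$, and there is a Borel set $Z\subset X$ with the following properties:*

- *The current $T_Z=P_Z+Q$ is closed.*
- *Both $T_Z\cdot T$ and $T_Z\cdot T_Z$ are at least $\|Q\|_2^2$.*

If $P$ and $Q$ were smooth, one could take $Z=X$, since then $T\cdot T=\int P\wedge P+\|Q\|_2^2$ and $P\wedge P\ge0$. A pseudoholomorphic curve of negative self-intersection shows that in general a part of $P$ has to be discarded.

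**b) The existence of a compatible form**

Let $\mathcal A$ be a nonempty affine space of smooth, closed, invariant 2-forms, none of them compatible with $J$. The functions $\xi\mapsto\langle\alpha,\xi\rangle$ with $\alpha\in\mathcal A$ form a convex subset of $C^0(Y)$ that misses the open cone of positive functions. The Hahn–Banach and Riesz theorems give a nonzero measure $\lambda\geq 0$ whose current $P$ is nonpositive on $\mathcal A$. Being bounded above on an affine space, $P$ is constant on $\mathcal A$.

For an anti-invariant form $q$, set $Lq=\mathcal Hq+2dd^*\mathcal Gq$. This form is closed. Since $q$ is self-dual, so is $\mathcal Hq$, and $*dd^*\mathcal Gq=d^*d\mathcal Gq$. The self-dual part of $Lq$ is therefore $\mathcal Hq+\Delta\mathcal Gq=q$, and so $\Pi Lq=q$. The operator $L$ is bounded on $H^3$. Thus $\langle Q,\alpha\rangle=-\langle P,L\Pi\alpha\rangle$ defines $Q\in H^{-3}$ with $\Pi Q=Q$. The sum $T=P+Q$ obeys

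$$\langle T,\alpha\rangle=\langle P,\alpha-L\Pi\alpha\rangle, \tag{2.3}$$

and the form $\alpha-L\Pi\alpha$ is invariant.

Now suppose that $J$ has no compatible symplectic form, and take $\mathcal A$ to be the space of all closed invariant forms. Then $P$ vanishes on $\mathcal A$, so (2.3) says that $T$ annihilates every closed form. In particular $T$ is closed and $\mathcal HT=0$. Proposition 2.1 gives $\|Q\|_2^2\le T_Z\cdot T=0$. Hence $T=P$, and

$$0=\langle T,\omega\rangle=\int_Y\langle\omega,\xi\rangle\,d\lambda>0 .$$

This contradiction proves the first assertion of Theorem 1.

**c) The cohomology class when $b^{2+}=1$**

By Section 2b, the metric can be chosen so that $F$ is closed. Then $F$ spans the self-dual harmonic forms. Anti-invariant forms are self-dual and orthogonal to $F$, so $L$ now takes values in the exact forms.

Let $\mathcal A$ be the space of closed invariant forms in the class of $\omega$. It contains $\omega-L\Pi\omega$. If it contains no compatible form, construct $P$, $Q$ and $T$ as before. Then $P$ annihilates the exact invariant forms, so (2.3) shows that $T$ is closed and that $\langle T,\omega\rangle\le0$.

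Take $Z$ from Proposition 2.1. Write $\mathcal HT_Z=sF+\sigma$ and $\mathcal H\omega=s'F+\sigma'$ with $\sigma$ and $\sigma'$ anti-self-dual. Then $s\|F\|_2^2=\mu(Z)$, and $T_Z\cdot T_Z\ge0$ gives $\|\sigma\|_2\le s\|F\|_2$. Taming gives $s'>0$, and $\int\omega\wedge\omega>0$ then gives $\|\sigma'\|_2<s'\|F\|_2$. Therefore

$$\langle T,\omega\rangle=\langle P_{X\setminus Z},\omega\rangle+\langle \mathcal HT_Z,\mathcal H\omega\rangle\ \ge\ \langle P_{X\setminus Z},\omega\rangle+s\|F\|_2\big(s'\|F\|_2-\|\sigma'\|_2\big).$$

Both terms on the right are nonnegative. The first is positive if $\mu(X\setminus Z)>0$, and the second is positive if $\mu(Z)>0$. This contradicts $\langle T,\omega\rangle\le0$ and completes the proof of Theorem 1.

## 3. The smoothed intersection pairing

From now on $\lambda$, $P$, $Q$ and $T$ are as in Proposition 2.1. Fix $r_0\in(0,1)$ less than the injectivity radius, and let $r\in(0,r_0]$. The constant $c_0$, which may change from line to line, and the constants implicit in $O(\cdot)$ depend only on $X$, $J$, the metric, $\lambda$, $Q$ and fixed cutoff choices.

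Write $\rho=\operatorname{dist}(x,y)$. An overbar denotes Levi-Civita parallel transport from $x$ to $y$ along a minimizing geodesic. The letters $\xi$ and $\eta$ denote points of $Y$ over $x$ and $y$ respectively.

**a) The smoothing operator**

Set $D=(1+r^2\Delta)^3$ and $R=D^{-1}$. The operator $R$ maps $H^{-3}$ to $H^3$, is symmetric, and commutes with $d$, $d^*$ and $*$. For $S\in H^{-3}$ put $\|S\|_r^2=\langle S,RS\rangle$. The eigenfunction expansion shows that $\|S\|_r$ increases to $\|S\|_2\in[0,\infty]$ as $r$ decreases to $0$. It also shows that

$$r^j\|RS\|_{H^j}\le\|S\|_r\qquad(0\le j\le3). \tag{3.1}$$

For a smooth form $\varphi$, the Cauchy–Schwarz inequality gives

$$|\langle S,\varphi\rangle|\le\|S\|_r\,\langle D\varphi,\varphi\rangle^{1/2}\le c_0\|S\|_r\sum_{j=0}^3r^j\|\nabla^j\varphi\|_2 . \tag{3.2}$$

**Lemma 3.1**: *Let $S$ and $S'$ be currents in $H^{-3}$.*

- *If both are closed, then $\langle *S,RS'\rangle=S\cdot S'$.*
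- *If $\Pi S=0$ and $\Pi S'=S'$, then $|\langle S,RS'\rangle|\le c_0\,r\,\|S\|_r\|S'\|_r$.*

***Proof of Lemma 3.1***: If $S'$ is closed, then $RS'=\mathcal HS'+d^*\gamma$ with $\gamma\in H^4$. If $S$ is closed, then $d{*S}=0$, so $\langle *S,d^*\gamma\rangle=0$. This proves the first bullet.

For the second, put $u=RS$ and $u'=RS'$. Since $\Pi Du'=Du'$ and $\Pi Du=0$,

$$\langle S,RS'\rangle=\langle u,Du'\rangle=\langle\Pi u,Du'\rangle=\langle[D,\Pi]u,u'\rangle=\sum_{j=1}^3\binom3j r^{2j}\langle[\Delta^j,\Pi]u,u'\rangle .$$

The principal symbol of $\Delta^j$ is scalar, so $[\Delta^j,\Pi]$ is a differential operator of order at most $2j-1$. The $j$th term is thus at most $c_0r^{2j}\|u\|_{H^{j-1}}\|u'\|_{H^j}$. Now use (3.1). ∎

**b) The kernel of $R$**

**Lemma 3.2**: *The operator $R$ has a continuous kernel $R(x,y):\Lambda^2_x\to\Lambda^2_y$. It obeys $|R(x,y)|\le c_0r^{-4}(1+\rho/r)^{-5}$ and*

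$$\langle R(x,y){*\xi},\eta\rangle\ \ge\ c_0^{-1}r^{-4}\,1_{\{\rho<r\}}\,|\bar\xi-\eta|^2-c_0\,r^{-2}(1+\rho/r)^{-5}. \tag{3.3}$$

***Proof of Lemma 3.2***: Let $K_t$ be the kernel of $e^{-t\Delta}$ on 2-forms. Its standard expansion [BGV, Theorems 2.26 and 2.30] says that, uniformly on $X\times X$ for $0<t\le1$,

$$K_t=(4\pi t)^{-2}e^{-\rho^2/4t}\,(\Phi_0+t\Phi_1+\dots+t^4\Phi_4)+O(t^2), \tag{3.4}$$

where the $\Phi_i$ are smooth and $\Phi_0$ differs from parallel transport by $O(\rho^2)$. Also, $K_t$ is uniformly bounded for $t\ge1$. So for all $t>0$ and every unit $\sigma\in\Lambda^2_x$,

$$K_t\sigma=(4\pi t)^{-2}e^{-\rho^2/4t}\,\bar\sigma+O\big(t^{-1}e^{-\rho^2/8t}+t^2\big).$$

Insert this in the formula $R=\frac12\int_0^\infty s^2e^{-s}e^{-sr^2\Delta}\,ds$. For fixed $r$ the integral of the kernels converges uniformly. Since $s+\rho^2/(8sr^2)\ge s/2+\rho/(2r)$, the result is

$$R(x,y)\sigma=p\,\bar\sigma+O\big(r^{-2}e^{-\rho/2r}+r^4\big),\qquad p=\frac1{32\pi^2r^4}\int_0^\infty e^{-s-\rho^2/(4sr^2)}\,ds .$$

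Here $0\le p\le c_0r^{-4}e^{-\rho/2r}$, and $p\ge c_0^{-1}r^{-4}$ when $\rho<r$. Because $X$ has finite diameter, the error term and $\rho^2p$ are both at most $c_0r^{-2}(1+\rho/r)^{-5}$. This gives the upper bound.

For (3.3), put $\delta=\bar\xi-\eta$. Both $\bar\xi$ and $\eta$ are decomposable, so $\langle*\delta,\delta\rangle=-2\langle*\bar\xi,\eta\rangle$. By (2.1), $\delta+*\delta=\bar F-F$, and this is $O(\rho)$. Expanding $|\delta+*\delta|^2$ gives

$$\langle*\bar\xi,\eta\rangle=\tfrac12|\delta|^2-\tfrac14|\bar F-F|^2\ge\tfrac12|\bar\xi-\eta|^2-c_0\rho^2 .$$

Multiply by $p$ to obtain (3.3). ∎

**c) The energy inequality**

Introduce the mass ratio, a weighted version of it, and a measure of the angles between nearby lines:

$$m_r(x)=\frac{\mu(B_r(x))}{r^2},\qquad w_r(x)=\frac1{r^{2}}\int_X\frac{d\mu(y)}{(1+\rho/r)^{5}},\qquad a_r(\xi)=\frac1{r^{4}}\int_{\{\rho<r\}}|\bar\xi-\eta|^2\,d\lambda(\eta).$$

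The first definition is used for all $r>0$. Put $W_r=\sup_Xw_r$. Then $m_r\le32w_r$, and

$$w_r(x)=5\int_0^\infty s^2(1+s)^{-6}\,m_{sr}(x)\,ds . \tag{3.5}$$

Integrating the bounds of Lemma 3.2 gives, for Borel sets $E$ and $E'$,

$$r^2\|P_E\|_r^2\le c_0W_r,\qquad \langle*P_E,RP_{E'}\rangle\ge-c_0\int_Ew_r\,d\mu . \tag{3.6}$$

**Proposition 3.3**: *For every $r\in(0,r_0]$,*

$$\|Q\|_r^2+\int_Ya_r\,d\lambda\le c_0(1+W_r).$$

***Proof of Proposition 3.3***: Since $*Q=Q$, the first bullet of Lemma 3.1 gives

$$T\cdot T=\langle*P,RP\rangle+2\langle P,RQ\rangle+\|Q\|_r^2 .$$

The left side does not depend on $r$. By (3.3), the first term on the right is at least $c_0^{-1}\int a_r\,d\lambda-c_0W_r$. By the second bullet of Lemma 3.1 and (3.6), the middle term has absolute value at most $c_0W_r^{1/2}\|Q\|_r\le\frac12\|Q\|_r^2+c_0W_r$. ∎

Nothing so far bounds $W_r$ independently of $r$. The next section does this.

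## 4. The first variation formula

**a) The formula**

Fix a smooth, nonincreasing function $k$ on $[0,\infty)$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Given $x$ and $r$, let $f(y)=k(\rho/r)$, and define the smoothed mass ratio

$$h_r(x)=r^{-2}\int_Xf\,d\mu .$$

It is smooth in $(r,x)$, and $\frac14m_{r/2}\le h_r\le m_r$.

On the ball $B_r(x)$, let $z=\nabla(\frac12\rho^2)$ be the radial vector field. Thus $|z|=\rho$ and $\nabla z=\mathrm{Id}+O(\rho)$. Put $b=-k'(\rho/r)/(r\rho)$. This function vanishes outside $B_r(x)$, and

$$0\le b\le c_0r^{-2},\qquad \nabla f=-bz,\qquad r\,\partial_rf=b\rho^2 . \tag{4.1}$$

Given a vector field $V$ and a line $\eta=e\wedge Je$, let $V^\perp$ be the component of $V$ normal to $\eta$, and put $\operatorname{div}_\eta V=\langle\nabla_eV,e\rangle+\langle\nabla_{Je}V,Je\rangle$. Viewing $JV$ as a 1-form, one has

$$\langle d(JV),\eta\rangle=\langle\nabla_e(JV),Je\rangle-\langle\nabla_{Je}(JV),e\rangle=\operatorname{div}_\eta V+O(|V|),$$

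the error coming from $\nabla J$. Apply this to $fV$, noting that

$$\operatorname{div}_\eta(fV)=f\operatorname{div}_\eta V-b\langle z,V\rangle+b\langle z^\perp,V^\perp\rangle .$$

The equation $\langle P+Q,d(fJV)\rangle=0$ then becomes the first variation formula

$$\int_Xb\langle z,V\rangle\,d\mu=\int_Y\Big(b\langle z^\perp,V^\perp\rangle+f\operatorname{div}_\eta V\Big)d\lambda+\langle Q,d(fJV)\rangle+O\Big(\int_Xf|V|\,d\mu\Big). \tag{4.2}$$

Both applications of (4.2) involve the nonnegative quantity

$$\tau_r(x)=r^{-2}\int_Yb\,|z^\perp|^2\,d\lambda .$$

**b) The radial vector field**

**Proposition 4.1**: *The following hold.*

- *$Q\in L^2$, and $W_r$, $\sup_Xm_r$ and $\int_Y a_r\,d\lambda$ are bounded independently of $r$.*
- *The limit $\theta(x)=\lim_{r\to0}h_r(x)$ exists at every $x\in X$.*
- *There is a sequence $r_i\to0$ with $\int_X\tau_{r_i}\,d\mu\to0$.*

***Proof of Proposition 4.1***: Take $V=z$ in (4.2). By (4.1), $r\,\partial_rh_r=r^{-2}\int(b\rho^2-2f)\,d\mu$. Since $\operatorname{div}_\eta z=2+O(r)$, this gives

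$$r\,\partial_rh_r=\tau_r+r^{-2}\langle Q,d(fJz)\rangle+O(r\,m_r).$$

Now $d(fJz)=-b\,z\wedge Jz+f\,d(Jz)$, and $z\wedge Jz$ is invariant. Hence $\langle Q,d(fJz)\rangle=\langle Q,\varphi\rangle$ with $\varphi=f\,\Pi d(Jz)$. At the center $x$ one has $d(Jz)=2F$, so the smooth form $\Pi d(Jz)$ vanishes there. It follows that $|\nabla^j\varphi|\le c_0r^{1-j}$ for $j\le3$, uniformly in $x$. The support of $\varphi$ has volume $O(r^4)$, so (3.2) gives $|\langle Q,\varphi\rangle|\le c_0r^3\|Q\|_r$. With Proposition 3.3, this yields

$$\big|\partial_rh_r-r^{-1}\tau_r\big|\le c_0\big(m_r+\|Q\|_r\big)\le c_0(1+W_r). \tag{4.3}$$

Let $M_r=\sup_Xh_r$, a continuous function of $r\in(0,r_0]$. A ball of radius $sr$ is covered by at most $c_0(1+s)^4$ balls of radius $r/2$, and each of these has $\mu$-measure at most $r^2M_r$. So (3.5) gives $W_r\le c_0M_r$. Integrating (4.3) now gives

$$h_r(x)+\int_r^{r_0}\tau_s(x)\,\frac{ds}s\ \le\ M_{r_0}+c_0\int_r^{r_0}(1+M_s)\,ds . \tag{4.4}$$

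Drop the term with $\tau_s$ and take the supremum over $x$. Gronwall's inequality then bounds $M_r$ independently of $r$. This bounds $W_r$ and $m_r$, and Proposition 3.3 gives the rest of the first bullet.

By (4.3), the bounded function $r\mapsto h_r(x)+c_0r$ is nondecreasing. This gives the second bullet. Finally, integrating (4.4) against $\mu$ shows that $\int_0^{r_0}\big(\int_X\tau_s\,d\mu\big)\,ds/s$ is finite, which gives the third. ∎

The function $\theta$ is bounded and Borel. The set for Proposition 2.1 is

$$Z=\{x\in X:\theta(x)=0\}.$$

Since $m_r\le4h_{2r}$ for small $r$, the ratio $m_r(x)$ tends to $0$ at each $x\in Z$. Dominated convergence, used first in (3.5) and then on $Z$, gives

$$\lim_{r\to0}\int_Zw_r\,d\mu=0 . \tag{4.5}$$

One more consequence is needed. Fubini's theorem gives $\int_Xm_r\,d\mathrm{vol}\le c_0r^2$, and $m_r$ is bounded. So $r^{-1}m_r$ is bounded in $L^2(d\mathrm{vol})$ and tends to $0$ in $L^1(d\mathrm{vol})$. It therefore tends weakly to $0$ in $L^2$. Since $Q\in L^2$,

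$$\lim_{r\to0}\int_X|Q|\,r^{-1}m_r\,d\mathrm{vol}=0 . \tag{4.6}$$

**c) Parallel vector fields**

By (4.1), $|dh_r|\le c_0r^{-1}m_r$. Along the complex lines that make up $P$, the derivative is much smaller. Write $|d_\xi h_r|$ for the norm of the restriction of $dh_r$ to the plane $\xi$.

**Proposition 4.2**: *There are functions $\varepsilon_r\ge0$ on $Y$ such that*

$$|d_\xi h_r|\le c_0\,m_r(x)+\varepsilon_r(\xi)\qquad\text{and}\qquad\lim_{i\to\infty}\int_Y\varepsilon_{r_i}\,d\lambda=0 .$$

***Proof of Proposition 4.2***: Let $v$ be a unit vector in the plane $\xi$ at $x$. Its parallel transports $\bar v$ form a smooth vector field on $B_r(x)$ with $|\nabla\bar v|\le c_0$. The derivative of $\frac12\rho^2$ with respect to $x$ in the direction $v$ is $-\langle z,\bar v\rangle$. Hence

$$dh_r(v)=r^{-2}\int_Xb\langle z,\bar v\rangle\,d\mu .$$

Take $V=\bar v$ in (4.2). Since $|d(fJ\bar v)|\le c_0r^{-1}$, the result is

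$$|dh_r(v)|\le r^{-2}\int_Yb\,|z^\perp|\,|\bar v^\perp|\,d\lambda+c_0r^{-3}\int_{B_r(x)}|Q|\,d\mathrm{vol}+c_0m_r(x).$$

Because $\bar v\wedge\bar\xi=0$, one has $|\bar v^\perp|=|\bar v\wedge(\eta-\bar\xi)|\le|\bar\xi-\eta|$. By Cauchy–Schwarz and $b\le c_0r^{-2}$, the first two terms on the right are together at most

$$\varepsilon_r(\xi)=c_0\,\tau_r(x)^{1/2}a_r(\xi)^{1/2}+c_0r^{-3}\int_{B_r(x)}|Q|\,d\mathrm{vol}.$$

Cauchy–Schwarz and Fubini's theorem give

$$\int_Y\varepsilon_r\,d\lambda\le c_0\Big(\int_X\tau_r\,d\mu\Big)^{1/2}\Big(\int_Ya_r\,d\lambda\Big)^{1/2}+c_0\int_X|Q|\,r^{-1}m_r\,d\mathrm{vol}.$$

This tends to $0$ along the sequence $r_i$, by Proposition 4.1 and (4.6). ∎

## 5. The current $T_Z$

***Proof of Proposition 2.1***: Proposition 4.1 shows that $Q\in L^2$. The two bullets are proved in turn.

*Part 1*: Fix a smooth 1-form $\beta$ with $|\beta|\le1$ and a positive integer $n$. Put $\chi=e^{-nh_r}$. Since $T$ annihilates $d(\chi\beta)$,

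$$\langle T,\chi\,d\beta\rangle=n\,\langle T,\chi\,dh_r\wedge\beta\rangle .$$

The value of $dh_r\wedge\beta$ on $\xi$ is at most $|d_\xi h_r|$ in absolute value. Use Proposition 4.2 for the contribution of $P$, and use $|dh_r|\le c_0r^{-1}m_r$ for that of $Q$. With $m_r\le4h_{2r}$, this gives for small $r$

$$|\langle T,\chi\,d\beta\rangle|\le c_0\,n\int_X\chi\,h_{2r}\,d\mu+n\int_Y\varepsilon_r\,d\lambda+c_0\,n\int_X|Q|\,r^{-1}m_r\,d\mathrm{vol}.$$

Keep $n$ fixed and let $r=r_i\to0$. The last two terms tend to $0$, by Proposition 4.2 and (4.6). The functions $\chi$ and $h_{2r}$ converge boundedly at every point to $e^{-n\theta}$ and $\theta$. Also $\chi\to1$ in $L^2(d\mathrm{vol})$, because $0\le1-\chi\le n\,m_r$. Thus

$$\Big|\int_Ye^{-n\theta}\langle d\beta,\xi\rangle\,d\lambda+\langle Q,d\beta\rangle\Big|\le c_0\int_Xn\theta\,e^{-n\theta}\,d\mu .$$

Now let $n\to\infty$. The integrand on the right is at most $1$ and tends to $0$ at every point, while $e^{-n\theta}$ tends to the characteristic function of $Z$. Therefore $\langle P_Z+Q,d\beta\rangle=0$, and $T_Z$ is closed.

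*Part 2*: Let $E$ be either $X$ or $Z$, so that $P_E+Q$ is closed. The first bullet of Lemma 3.1 gives, for every $r$,

$$T_Z\cdot(P_E+Q)=\langle*P_Z,RP_E\rangle+\langle P_Z,RQ\rangle+\langle P_E,RQ\rangle+\|Q\|_r^2 . \tag{5.1}$$

Let $r\to0$. By (3.6) and (4.5), the first term on the right has nonnegative lower limit. The last term tends to $\|Q\|_2^2$.

The two middle terms tend to $0$. Indeed, for either choice of $E$ and any anti-invariant $q\in L^2$, the second bullet of Lemma 3.1, (3.6) and the bound on $W_r$ give

$$|\langle P_E,Rq\rangle|\le c_0\|q\|_2$$

uniformly in $r$. If $q$ is smooth, then $Rq\to q$ uniformly, so $\langle P_E,Rq\rangle\to\langle P_E,q\rangle=0$. Smooth anti-invariant forms are dense among the $L^2$ ones, so the limit is also $0$ for $q=Q$.

It follows from (5.1) that $T_Z\cdot(P_E+Q)\ge\|Q\|_2^2$ for both choices of $E$. ∎
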